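\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

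\title{Uniform greatest common divisor bounds on semiabelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barroero, Capuano and Turchet proved that the divisibility sequence of a Zariski dense section of a split semiabelian scheme, of relative dimension at least two over a curve, is bounded by a divisor depending on the scheme and on the section. We bound the degree of this divisor in terms of the base curve, the places of bad reduction and the relative dimension only. The bound also holds for nonsplit schemes, where Ribet sections are the only exceptions. If the scheme is abelian without isotrivial factors, the divisor itself can be chosen uniformly. The proof combines Deligne's finiteness theorem, unlikely intersections, and equidistribution for a varying height.
\end{abstract}

\maketitle

\section{Introduction}

Bugeaud, Corvaja and Zannier \cite{BCZ} showed that $\gcd(a^n-1,b^n-1)$ grows subexponentially when $a,b$ are multiplicatively independent integers. For polynomials in characteristic zero, Ailon and Rudnick \cite{AR} found that this gcd divides a fixed polynomial. Silverman \cite{Sil05} placed both results in a general framework. To a section $P$ of a group scheme he attached the divisors $D_{nP}$ along which the multiples $nP$ meet the identity section. Over $\Z$, he conjectured that $D_{nP}=D_P$ for infinitely many $n$, provided that the generic fiber $G$ is semiabelian of dimension at least $2$ and $P$ is \emph{dense}, meaning that $\Z\cdot P$ is Zariski dense in $G$.

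Over function fields, products of two elliptic curves were treated by Silverman \cite{Sil04} and by Ghioca, Hsia and Tucker \cite{GHT}. Barroero, Capuano and Turchet \cite{BCT} then settled the case of a split semiabelian variety over $\Qbar(\calC)$, where $\calC$ is a curve. They proved that a single divisor $D$ dominates every $D_{nP}$, and that $D_{nP}=D_P$ outside finitely many arithmetic progressions. Their $D$ depends on $G$ and $P$, and no bound for its degree is given. For a nonsplit group such a $D$ need not exist, because of the Ribet sections studied in \cite{BMPZ,BE} (see Definition \ref{def:ribet}). More recent work concerns gcd inequalities over function fields \cite{Gao}, tangencies \cite{BCO}, relative Manin--Mumford for semiabelian schemes \cite{ND2}, and Ribet points over number fields \cite{ND1}.

Our first goal is to show that the size of $D$ depends neither on the section nor on the group. We say that a semiabelian scheme over $\calC$ has \emph{good reduction outside $S$} if over $\calC\setminus S$ it is an extension of an abelian scheme by a torus.

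\begin{theorem}\label{thm:main}
Let $\calC$ be a nonsingular irreducible curve over $\Qbar$, let $S\subset\calC$ be finite and let $d\ge2$. There is an integer $c=c(\calC,S,d)$ with the following property. Let $\calG\to\calC$ be any semiabelian scheme of relative dimension $d$ with good reduction outside $S$, and let $P$ be any dense section that is not a Ribet section. Then:
\begin{itemize}
\item[(i)] there is an effective divisor $D$ with $\deg D\le c$ such that $D_{nP}\le D$ for all $n\ge1$;
\item[(ii)] the set of $n\ge 1$ with $D_{nP}=D_P$ is the complement of at most $c$ arithmetic progressions. It has density at least $1/(c+1)$ and contains all primes with at most $c$ exceptions.
\end{itemize}
\end{theorem}

Split groups have no Ribet sections, so this contains the main theorem of \cite{BCT}. For a Ribet section no divisor dominates all the $D_{nP}$, so the exception is necessary. The theorem allows sections of arbitrarily large height, and groups in infinitely many isogeny classes. For constant groups it takes the following form.

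\begin{cor}\label{cor:const}
For every nonsingular irreducible curve $U$ over $\Qbar$ there is a constant $c(U)$ such that the following holds. If $f$ is a nonconstant morphism from $U$ to any semiabelian variety over $\Qbar$, and $\ol{f(U)}$ is not a torsion coset, then $f(\gamma)$ is torsion for at most $c(U)$ points $\gamma$.
\end{cor}

In contrast with the uniform bounds of \cite{GGK,HLY}, the degree of the image plays no role here.

Our second goal is to choose the divisor itself uniformly. As in \cite{BCT}, we consider two sections and put $D_{P,Q}=D_{P-Q}$.

\begin{theorem}\label{thm:PQ}
Given $\calC$, $S$ and $d$, there is a divisor $D=D(\calC,S,d)$ with the following property. Let $\calG\to\calC$ be a semiabelian scheme of relative dimension $d$ with good reduction outside $S$, whose generic fiber is an abelian variety without isotrivial factors. Then $D_{P,Q}\le D$ for all sections $P,Q$ such that $P-Q$ lies in no algebraic subgroup of dimension at most $1$.
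\end{theorem}

\begin{remark}
The divisor cannot be fixed in Theorem \ref{thm:main}: for each $a\ne 0,1$, the section $(t/a,(t-1)/(a-1))$ of $\Gm^2$ meets the identity at $t=a$. The sections $(t,2-t^N)$ show that $c$ must grow with $\#S$. It is natural to expect that $c$ depends only on $d$ and on the topological type of $\calC\setminus S$. We do not prove this, and our constant is not effective.
\end{remark}

Like \cite{BCT}, we treat the support and the multiplicities separately. In Section \ref{sec:univ} we show that the sections of all the abelian schemes in Theorem \ref{thm:PQ} are, up to multiples, images of one universal section. We apply to it the theorem of Barroero and Capuano \cite{BC}. Isotrivial parts need a different argument, because they allow translation by arbitrary constants. In Section \ref{sec:equi} we take a sequence of sections with more and more torsion values, remove the constants by taking differences, and pass to a limit with real coefficients. We then compare equilibrium measures on powers of the curve. Multiplicities are bounded in Section \ref{sec:mult}.

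Several of these ideas have antecedents. Limits with real coefficients appear in work of Habegger \cite{Hab}, and DeMarco and Mavraki \cite{DM} combined them with equidistribution on a fixed elliptic surface. Bounds that are uniform on a fixed finitely generated subgroup of a torus are in \cite{Ost}. The comparison of measures along a diagonal is due to Ullmo \cite{Ull} and Zhang \cite{Zha}, and the regularization by small circles in \S\ref{ss:const} follows \cite{FRL}.

\section{Setting and notation}\label{sec:setting}

We put $K=\Qbar(\calC)$ and $U=\calC\setminus S$. Let $X$ be the smooth projective model of $\calC$, with genus $g$ and Jacobian $J$, and let $s=\#(X\setminus U)$. We fix an embedding $\Qbar\subset\C$. We write $G$ for the generic fiber of $\calG$ and identify a section with its generic point. For a nonzero section $P$, the divisor $D_P$ is the scheme-theoretic preimage of the identity section under $P$.

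Let $\Sigma(P)$ be the set of $\gamma\in\calC(\Qbar)$ such that $P(\gamma)$ is torsion, and let $n_\gamma$ be the order of $P(\gamma)$. The following is \cite[Lemma 4.1]{BCT}, which goes back to \cite{Sil04}.

\begin{lemma}\label{lem:order}
Let $P$ be nontorsion and $\gamma\in\Sigma(P)$. There is $m_\gamma\ge1$ such that $\ord_\gamma D_{nP}=m_\gamma$ if $n_\gamma\mid n$, and $\ord_\gamma D_{nP}=0$ otherwise.
\end{lemma}

\begin{proof}
For $i\ge1$, the sections meeting the identity to order at least $i$ at $\gamma$ form a group $\Gamma_i$. The quotient $\Gamma_i/\Gamma_{i+1}$ embeds in a $\Qbar$-vector space, so it is torsion-free.
\end{proof}

A homomorphism $\psi$ from $G$ to $\Gm$ extends to $\calG$ by \cite[Proposition I.2.7]{FC}. A homomorphism to an abelian variety extends to a map into its N\'eron model. In both cases $D_P\le D_{\psi(P)}$ if $\psi(P)\ne0$. In particular:
\begin{equation}\label{eq:nonconst}
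\parbox{0.85\textwidth}{if $P$ is dense and $\Sigma(P)\ne\emptyset$, then $P$ has nonconstant image under every surjection from $G$ onto $\Gm$ or onto a nonzero constant abelian variety.}
\end{equation}
Indeed, a constant image would be torsion.

Let $E$ be an elliptic scheme over $U$, identified with its dual, and let $\calP$ be the Poincar\'e bundle. An extension of $E$ by $\Gm$ corresponds to a section $q\in E(U)$. A section $P$ of this extension above $p\in E(U)$ is then a nowhere vanishing section of $(p,q)^*\calP$. The canonical metrics on $\calP$ are compatible with its partial group laws. Hence, at every place $v$, the function $\lambda_{P,v}=\log\|P\|_v$ is additive in $P$, and
\begin{equation}\label{eq:lambda}
\lambda_{P,v}(\gamma)=0\qquad\text{for all }\gamma\in\Sigma(P)\cap U.
\end{equation}
At the fixed complex embedding we write $\lambda_P$. This function is real analytic on $U(\C)$.

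\begin{definition}[{\cite[\S1.1]{BMPZ}}]\label{def:ribet}
Suppose that $E$ is constant, $q$ is nonconstant, and $\beta\in2\End(E)$ is nonzero and purely imaginary. The canonical trivialization of $(\beta,\mathrm{id})^*\calP$ gives a section $r_\beta$ above $\beta q$. A \emph{Ribet section} is a section which, after a finite base change, has a nonzero multiple of the form $r_\beta$.
\end{definition}

This notion is invariant under isogenies and finite base change, and $r_\beta(\gamma)$ is torsion whenever $q(\gamma)$ is; see \cite{BMPZ,BE}.

\subsection*{A base change}
Since $\pi_1(U)$ is finitely generated, there is one finite \'etale cover of $U$ which trivializes every representation $\pi_1(U)\to\mathrm{GL}_{2d}(\Z/3\Z)$. It suffices to prove our bounds on the normalization of $\calC$ in this cover, which we again call $\calC$. Now the toric part of every $G$ under consideration is a power of $\Gm$, by Minkowski's lemma. Its abelian quotient has rational $3$-torsion, so by \cite{Sbg} it is $K$-isogenous to a product of geometrically simple abelian subvarieties.

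We call an abelian variety over $K$ \emph{basic} if it is geometrically simple, has dimension at most $d$, has good reduction over $U$, and has rational $3$-torsion. Basic varieties are semistable, all homomorphisms between them are defined over $K$, and the isotrivial ones are constant. From now on, all our groups have split toric part and an abelian quotient isogenous to a product of basic varieties.

\section{Unlikely intersections and a universal section}\label{sec:univ}

We use three known results. For an abelian scheme $A\to U$, let $\V_A$ be the local system $H_1(A_\gamma,\Q)$ on $U(\C)$. The monodromy of a logarithm of a section $P$ defines a class $\xi_P\in H^1(U(\C),\V_A)$.

\begin{theorem}[Deligne \cite{Del}]\label{thm:deligne}
As $A$ ranges over the abelian schemes over $U$ of bounded relative dimension, the $\V_A$ fall into finitely many isomorphism classes.
\end{theorem}

\begin{theorem}[{Andr\'e \cite[Theorem 3 and its proof]{And}}]\label{thm:andre}
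Suppose that $A$ has no isotrivial factor and $P$ is dense. Then the Zariski closure of the affine monodromy group of $\log P$ contains all translations. In particular $\phi_*\xi_P\ne0$ for every nonzero morphism of local systems $\phi\colon\V_A\to\V$.
\end{theorem}

\begin{theorem}[{\cite{BC}; see also \cite[Theorem 3.1]{BCT}}]\label{thm:ZP}
Let $P$ be a dense section of an abelian scheme over $U$. Then $P(\gamma)$ lies in a flat subgroup scheme of codimension at least $2$ for only finitely many $\gamma\in U(\Qbar)$.
\end{theorem}

A local system need not determine an abelian scheme up to isogeny, since there are nonrigid families. However, only finitely many isogeny classes can have sections of infinite order.

\begin{proposition}\label{prop:finite}
Up to isogeny, there are only finitely many nonisotrivial basic abelian varieties having a nontorsion $K$-point.
\end{proposition}

\begin{proof}
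By Theorem \ref{thm:deligne} we may fix the local system $\V$. Let $A_1,\dots,A_r$ be pairwise nonisogenous varieties of this kind, with nontorsion points $P_i$ and isomorphisms $\phi_i\colon\V_{A_i}\to\V$. Then $(P_1,\dots,P_r)$ is dense in $\prod A_i$. Apply Theorem \ref{thm:andre} to the morphisms $\sum a_i\phi_i$ with $a_i\in\Q$. It shows that the classes $\phi_{i*}\xi_{P_i}$ are linearly independent, so $r\le\dim H^1(U(\C),\V)$.
\end{proof}

Fix representatives $B_1,\dots,B_t$ of these isogeny classes. Each group $B_i(K)$ is finitely generated, by the Lang--N\'eron theorem.

\begin{proposition}\label{prop:univ}
There is a finite set $\Sigma_0\subset\calC$ with the following property. If $G$ is abelian without isotrivial factors, and the Zariski closure of $\Z\cdot P$ has dimension at least $2$, then $\Sigma(P)\subset\Sigma_0$.
\end{proposition}

\begin{proof}
In each $B_i(K)$ choose a basis of $B_i(K)\otimes\Q$ over the division algebra $\End(B_i)\otimes\Q$, say with $r_i$ elements. Together these points form a dense section $P_0$ of $A_0=\prod B_i^{r_i}$.

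By construction, there are $n\ge1$ and a homomorphism $\psi\colon A_0\to G$ with $\psi(P_0)=nP$. The image of $\psi$ has dimension at least $2$. If $\gamma\in\Sigma(P)\cap U$, then $P_0(\gamma)$ lies in $\ker(n_\gamma\psi)$, a flat subgroup scheme of codimension at least $2$. So we can take for $\Sigma_0$ the union of $S$ and the finite set that Theorem \ref{thm:ZP} attaches to $P_0$.
\end{proof}

\section{Equidistribution and the size of the support}\label{sec:equi}

In this section we prove the following.

\begin{theorem}\label{thm:support}
For $(\calG,P)$ as in Theorem \ref{thm:main}, the cardinality of $\Sigma(P)$ is bounded in terms of $\calC$, $S$ and $d$.
\end{theorem}

\subsection{Reduction to five cases}
Suppose the theorem is false. Then there are pairs $(G_j,P_j)$ for which $\Sigma_j=\Sigma(P_j)\cap U$ has at least $j$ elements. We pass to subsequences freely. We may also replace $G_j$ by a quotient or by an isogenous group, and $P_j$ by a nonzero multiple, since this does not shrink $\Sigma_j$. By Proposition \ref{prop:univ}, the nonisotrivial part of the abelian quotient of $G_j$ has dimension at most $1$. We may therefore assume that all the $G_j$ are of one of the following types:
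\begin{itemize}
\item[(A)] a constant abelian variety of dimension at least $2$;
\item[(B)] $\Gm^2$;
\item[(C)] the product of a constant elliptic curve and a nonisotrivial elliptic curve $E$;
\item[(D)] an extension of a nonisotrivial elliptic curve $E$ by $\Gm$;
\item[(E)] an extension of a constant elliptic curve $E$ by $\Gm$, with $P_j$ not a Ribet section.
\end{itemize}
To justify the last condition in (E), consider an extension of $E$ by a torus of rank at least $2$, and push it out along two independent characters. If both images of $P_j$ are Ribet sections, then both extension classes are purely imaginary multiples of $p$ in $E(U)\otimes\Q$. Some nontrivial combination of the characters then gives a torsion class, and the corresponding image is not a Ribet section.

In (C) and (D) we may take $E$ independent of $j$, by Proposition \ref{prop:finite}. The same holds in (E), since $E$ is a quotient of $J$ by \eqref{eq:nonconst}.

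Fix a number field $F\subset\C$ over which the following are defined: $X$, a point $o\in X$, the points of $X\setminus U$, the endomorphisms of $J$, and generators of $\calO(U)^\times/\Qbar^\times$. In (C) and (D) we include $E$ and the points of $E(K)$. In (E) we include $E$, $\End(E)$ and $\Hom(J,E)$, and we require $X$ and $E$ to be semistable over $F$.

\subsection{Equidistribution for a varying height}
We use the adelic $\Q$-line bundles of Yuan and Zhang \cite{YZ}. A sequence of points of a variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. Convergence of measures is tested on compactly supported continuous functions.

\begin{theorem}[{\cite[\S\S5.3--5.4]{YZ}}]\label{thm:YZ}
Let $V/F$ be a smooth quasi-projective variety of dimension $m$. Let $\ol M$ be a nef adelic line bundle such that the measure $c_1(\ol M)^m$ on $V(\C)$ is nonzero.
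\begin{itemize}
\item[(a)] For every adelic line bundle $\ol H$ there is $\varepsilon>0$ such that $h_{\ol M}\ge\varepsilon h_{\ol H}-O(1)$ on a dense open subset.
\item[(b)] If $(z_j)$ is generic and $h_{\ol M}(z_j)\to0$, then the Galois orbits of the $z_j$ over $F$ equidistribute to a positive multiple of $c_1(\ol M)^m$.
\end{itemize}
\end{theorem}

Here the hypothesis implies that the geometric part of $\ol M$ is big. In (b), the fundamental inequality forces $V$ to have height zero, so the sequence is small in the sense of \cite{YZ}.

A proper closed subset of $U^m$ cannot contain $\Sigma^m$ for arbitrarily large sets $\Sigma$, and there are only countably many closed subsets over $\Qbar$. So, for any $m$, we may choose a generic sequence $z_j\in\Sigma_j^m$.

Call $\ol M$ \emph{adapted} if, over an integral model of a dense open set $V\subset U^m$, it is the limit in the boundary topology of strongly nef bundles $\ol M_j$ with $h_{\ol M_j}(z_j)=0$. Such a limit is strongly nef, by a diagonal argument. Sums of adapted bundles are adapted.

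\begin{lemma}\label{lem:equi}
Let $\ol M^{(1)},\dots,\ol M^{(m)}$ be adapted, and suppose that $\nu=\bigwedge_a c_1(\ol M^{(a)})$ is nonzero. Then the Galois orbits of the $z_j$ equidistribute to a positive multiple of $\nu$. In particular, all nonzero measures of this form are proportional.
\end{lemma}

\begin{proof}
Put $\ol M=\sum t_a\ol M^{(a)}$ with positive integers $t_a$. Then $c_1(\ol M)^m\ge\nu$. Let $\ol H$ be a boundary divisor. By the definition of the boundary topology,
\[
0\le h_{\ol M}(z_j)\le\varepsilon_jh_{\ol H}(z_j)\qquad\text{with }\varepsilon_j\to0.
\]
Theorem \ref{thm:YZ}(a) shows that $h_{\ol H}(z_j)$ is bounded. Hence $h_{\ol M}(z_j)\to0$ and (b) applies. The limit measure does not depend on the $t_a$, so $c_1(\ol M)^m$ is a multiple of one fixed measure for all choices of the $t_a$. Now extract the coefficient of $t_1\cdots t_m$.
\end{proof}

We construct three kinds of adapted bundles. Write $x_1,\dots,x_m$ for the coordinates on $U^m$. In the first two constructions, $\ol M_j$ is a combination of finitely many fixed adelic line bundles, with convergent rational coefficients. We shrink the model until these are all trivial on it. They are then given by adelic divisors bounded above and below by multiples of a boundary divisor, so the $\ol M_j$ converge. They are strongly nef by \cite[Theorem 6.1.1]{YZ}, applied over an affine base.

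\smallskip
\emph{Constant abelian quotients.} Suppose that $G_j$ has a constant abelian quotient of dimension $r$. By \eqref{eq:nonconst}, $P_j$ induces a surjection from $J$ onto this quotient. Let $\pi_j\in\End(J)\otimes\Q$ be the Rosati-symmetric idempotent with the same connected kernel. The $\pi_j$ are bounded, so we may assume that they converge in $\End(J)\otimes\R$. The limit is an idempotent of rank $r$ on $\operatorname{Lie}J$.

Pull back a canonically metrized symmetric ample bundle on $J$ by $\pi_j(x_a-x_b)$. The resulting height vanishes on $\Sigma_j^m$. The limit is an adapted bundle with curvature
\[
\kappa_{ab}=\sum_{l=1}^r i\,(\omega_l(x_a)-\omega_l(x_b))\wedge\ol{(\omega_l(x_a)-\omega_l(x_b))},
\]
where $\omega_1,\dots,\omega_r$ are linearly independent holomorphic forms on $X(\C)$.

\smallskip
\emph{Nonisotrivial elliptic quotients.} Let $\ol L$ be the canonically metrized bundle of the zero section of $E$. Write locally $E=\C/(\Z+\tau\Z)$, put $y=\im\tau$, and let $z$ be a logarithm of $p\in E(K)$. The curvature of $p^*\ol L$ is the Betti form
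\begin{equation}\label{eq:betti}
\mu_p=\frac{i}{2y}\,\beta_p\wedge\ol{\beta_p},\qquad \beta_p=dz-\frac{\im z}{y}\,d\tau .
\end{equation}
It is quadratic in $p$, so it extends to $E(K)\otimes\R$. Its integral is a positive multiple of the canonical height of $p$ \cite{CDMZ}. Thus $\mu_p\ne0$ for all nonzero $p\in E(K)\otimes\R$.

Let $p_j$ be the image of $P_j$ in $E$. Choose positive integers $k_j$ such that $p_j/k_j$ converges to some $p\ne0$. Then the bundles $k_j^{-2}p_j(x_a)^*\ol L$ converge to an adapted bundle with curvature $\mu_p(x_a)$.

\smallskip
\emph{Tori.} In case (B), the coordinates of $P_j$ span a plane $W_j$ in $(\calO(U)^\times/\Qbar^\times)\otimes\R$, by \eqref{eq:nonconst}. We may assume that the $W_j$ converge to a plane $W$. Given $w\in W$, choose rational $w_j\in W_j$ tending to $w$. Pull back the canonically metrized $\calO(\infty)$ on $\mathbb P^1$ by $w_j(x_a)/w_j(x_b)$, clearing denominators. The Green functions $\log^+|w_j(x_a)/w_j(x_b)|_v$ converge in the boundary topology. We obtain an adapted bundle with curvature current
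\[
T^w_{ab}=dd^c\log^+|w(x_a)/w(x_b)|.
\]

All these currents have continuous local potentials on $U(\C)^m$, so their products give no mass to proper algebraic subsets. The proportionalities in Lemma \ref{lem:equi} therefore hold on all of $U(\C)^m$.

\subsection{Cases (A) and (B)}
In both cases take $m=3$.

In case (A) we have $r\ge2$. The density of $\kappa_{12}^2$ is a positive multiple of
\[
\sum_{l<l'}|\omega_l(x_1)\omega_{l'}(x_2)-\omega_{l'}(x_1)\omega_l(x_2)|^2 .
\]
It is not identically zero, but it vanishes where $x_1=x_2$. Put $\mu=\sum_l i\,\omega_l\wedge\ol{\omega_l}$. By Lemma \ref{lem:equi}, the nonzero smooth forms
\[
\kappa_{12}^2\wedge\kappa_{13}=\kappa_{12}^2\wedge\mu(x_3)
\qquad\text{and}\qquad
\kappa_{13}^2\wedge\kappa_{12}=\kappa_{13}^2\wedge\mu(x_2)
\]
are proportional. The first vanishes at every point with $x_1=x_2$, and the second does not. This is a contradiction.

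In case (B), let $u,w$ be a basis of $W$. We first show that $\nu=T^u_{12}\wedge T^w_{12}$ is a nonzero measure on $U(\C)^2$. The forms $d\log u$ and $d\log w$ have independent real residue vectors, so their ratio $\rho=d\log w/d\log u$ is a nonconstant rational function. Choose a point of $U(\C)$ at which $\rho$ is real and neither $d\rho$ nor $d\log u$ vanishes. Near it take $\zeta=\log u$ as a coordinate, with value $\zeta_0$ at the point, and write $\log w=f(\zeta)$. Since $f''(\zeta_0)\ne0$, the map
\[
(\zeta_1,\zeta_2)\longmapsto\Bigl(\zeta_1-\zeta_2,\ \frac{f(\zeta_1)-f(\zeta_2)}{\zeta_1-\zeta_2}\Bigr)
\]
is locally biholomorphic at $(\zeta_0,\zeta_0)$. So it takes the value $(i\varepsilon,f'(\zeta_0))$ nearby, for small $\varepsilon>0$. At such a point the functions $\zeta_1-\zeta_2$ and $f(\zeta_1)-f(\zeta_2)$ are purely imaginary. They are local coordinates there, because $f'(\zeta_1)\ne f'(\zeta_2)$. In these coordinates $\nu$ is a positive multiple of Lebesgue measure on $(i\R)^2$. Hence $\nu\ne0$.

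For nonzero $w'\in W$, let $\Gamma_{w'}(x_1)=\{x\in U(\C):|w'(x)/w'(x_1)|=1\}$. The measure $\nu\wedge T^{w'}_{13}$ is the integral, with respect to $\nu$, of the measures $dd^c\log^+|w'(x_1)/w'(\cdot)|$ in the variable $x_3$. Each of these has support exactly $\Gamma_{w'}(x_1)$, which is nonempty. By Lemma \ref{lem:equi}, $\nu\wedge T^{w'}_{13}$ is proportional to $\nu\wedge T^u_{13}$. Hence $\Gamma_{w'}(x_1)\subset\Gamma_u(x_1)$ for $\nu$-almost all $(x_1,x_2)$.

Choose $x_1$ so that this inclusion holds for all $w'=wu^{-e}$ with $e\in\Q$. Then the continuous function
\[
\frac{\log|w(x)/w(x_1)|}{\log|u(x)/u(x_1)|},\qquad x\in U(\C)\setminus\Gamma_u(x_1),
\]
takes no rational value. It is therefore locally constant, which contradicts the independence of $u$ and $w$.

\subsection{Cases (C) and (D)}
For nonisotrivial $E$, put $\mu_{p,q}=\frac12(\mu_{p+q}-\mu_p-\mu_q)$.

\begin{lemma}\label{lem:cusp}
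If $p,q\in E(K)\otimes\R$ are nonzero, then $\mu_{p,q}$ does not extend to a real analytic form on $X(\C)$. In particular, it is not zero.
\end{lemma}

\begin{proof}
At a pole of the $j$-invariant, $E$ has multiplicative reduction. So, for a suitable local coordinate $t$, we have $\tau=\frac{k}{2\pi i}\log t$ with $k\ge1$. By Tate's uniformization, the logarithms of $p$ and $q$ are $f_p(t)$ and $f_q(t)$ plus real multiples of $\tau$, where $f_p,f_q$ are holomorphic at $0$. Thus $\beta_p=df_p-y^{-1}\im f_p\,d\tau$, and similarly for $q$. Formula \eqref{eq:betti} gives
\[
|t|^2\mu_{p,q}=(a_1y^{-1}+a_2y^{-2}+a_3y^{-3})\,i\,dt\wedge d\bar t .
\]
Here the $a_l$ are real analytic at $0$, and $a_3$ is a nonzero constant times $\im f_p\cdot\im f_q$.

The function $y=-\frac{k}{2\pi}\log|t|$ is transcendental over the real analytic germs at $0$, as one sees by restricting to rays. So if $\mu_{p,q}$ extends, then $a_3=0$. Then one of $f_p,f_q$, say $f_p$, is a real constant. Hence $\mu_p$ vanishes near the pole, and so everywhere. This is impossible because $p\ne0$.
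\end{proof}

In case (C) take $m=2$ and $r=1$. The measures $\mu_p(x_1)\wedge\mu_p(x_2)$ and $\mu_p(x_1)\wedge\kappa_{12}$ are nonzero, hence proportional. So $\mu_p$ is a multiple of $i\,\omega_1\wedge\ol{\omega_1}$, contrary to Lemma \ref{lem:cusp}.

For the last two cases we use the functions $\lambda_P$.

\begin{lemma}\label{lem:Lambda}
Fix $E$, constant or nonisotrivial. The functions $\lambda_P$, for all sections $P$ of all extensions of $E$ by $\Gm$ over $U$, span a finite-dimensional real vector space $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $E$ is constant. Then $(p,q)^*\calP$ extends to $X$, and $P$ is a rational section of it. So the current $dd^c\lambda_P$ on $X(\C)$ lies in the span of the Dirac masses at $X\setminus U$ and the forms $\omega\wedge\ol{\omega'}$, with $\omega,\omega'$ holomorphic. This current determines $\lambda_P$ up to a constant.

Suppose that $E$ is nonisotrivial, and choose generators $e_a$ of $E(K)$. Trivialize the bundles $(e_a,e_b)^*\calP$ by sections $s_{ab}$ on a dense open set $U_0\subset U$. By bilinearity, $\lambda_P$ is on $U_0(\C)$ the sum of a combination of the $\log\|s_{ab}\|$ and of $\log|u|$, for some unit $u$ on $U_0$. The units are finitely generated modulo constants.
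\end{proof}

In case (D), the function $\lambda_{P_j}$ is nonconstant. Indeed, if the extension class $q_j$ is nontorsion, then $dd^c\lambda_{P_j}$ is a nonzero multiple of $\mu_{p_j,q_j}$, and Lemma \ref{lem:cusp} applies. If $q_j$ is torsion, then $\lambda_{P_j}$ is a nonzero multiple of $\log|u|$, where $u$ is the image of $P_j$ under a nontrivial character of $G_j$. This unit is nonconstant by \eqref{eq:nonconst}. The same argument applies to every conjugate of $(G_j,P_j)$ over $F$.

Take $m=\dim\Lambda$ and a basis $\lambda_1,\dots,\lambda_m$ of $\Lambda$. By \eqref{eq:lambda}, all the conjugates of $z_j$ lie in the zero set of $\det(\lambda_a(x_b))$. This determinant is a nonzero real analytic function on $U(\C)^m$, so its zero set is closed and has Lebesgue measure zero. But by Lemma \ref{lem:equi} the orbits equidistribute to a positive multiple of the smooth measure $\bigwedge_a\mu_p(x_a)$. This is a contradiction.

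\subsection{Case (E)}\label{ss:const}
Here $r=1$, and every product of $m$ forms $\kappa_{ab}$ vanishes, so Lemma \ref{lem:equi} does not apply to them. We bound the heights directly and then use the Hodge index theorem. We often omit the index $j$. All implied constants are independent of it.

Write $p=p_0+e$ and $q=q_0+e'$, where $e,e'\in E(\Qbar)$ and $p_0,q_0$ vanish at $o$. We regard $p_0,q_0$ as elements of $H=\Hom(J,E)\otimes\Q$; note that $p_0\ne0$. We put $|f|^2=\deg f$ for $f\in H$, the degree being that of the map $X\to E$. On points, $|\cdot|$ denotes a N\'eron--Tate norm.

For $f\in H$, let $f^\vee(e)\in J(\Qbar)\otimes\Q$ be the class of $(f,e)^*\calP$. Up to sign, $f_1\circ f_2^\vee$ is the Hermitian form on $H$ over $\End(E)\otimes\Q$ associated with the degree. So we can write
\[
q_0=(a+\alpha)p_0+q_1,\qquad a\in\Q,\quad\bar\alpha=-\alpha,\quad q_1\circ p_0^\vee=0 .
\]
The $\Q$-line bundle $(\mathrm{id},\alpha)^*\calP$ is symmetric of degree zero, hence isometrically trivial. Put $q_2=ap_0+q_1$ and $e''=e'-\alpha e$. Up to a constant factor, we get an isometry of adelic $\Q$-line bundles on $X$, written additively:
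\begin{equation}\label{eq:expand}
(p,q)^*\calP\simeq(p_0,q_2)^*\calP+p_0^\vee(e'')+q_2^\vee(e).
\end{equation}
The last two terms have degree zero and carry N\'eron's canonical metrics.

Let $\delta=\sum_{b\in X\setminus U}\delta_b\,(b)$ be the divisor of the rational section $P$ of $(p,q)^*\calP$. Put $|\delta|=\max|\delta_b|$, with $|\delta|=0$ if $U=X$. Since $\deg\delta=\pm2a|p_0|^2$, we have
\begin{equation}\label{eq:size}
|p_0||q_2|\ll|\delta|+|p_0||q_1|.
\end{equation}

\begin{lemma}\label{lem:nonconst}
The function $\lambda_P$ is nonconstant. The same holds for every conjugate of $(G,P)$ over $F$.
\end{lemma}

\begin{proof}
The conjugates satisfy the same hypotheses, so it suffices to treat $P$. Suppose that $\lambda_P$ is constant. Then $\delta=0$, so $a=0$, and the curvature of $(p_0,q_1)^*\calP$ vanishes. This curvature is a nonzero multiple of $\omega\wedge\ol{\omega'}+\omega'\wedge\ol\omega$, where $\omega,\omega'$ are the pullbacks by $p_0,q_1$ of an invariant differential. If $q_1\ne0$, then $(p_0,q_1)$ maps $J$ onto $E^2$. In that case $\omega,\omega'$ are independent and the curvature is nonzero. So $q_1=0$.

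Now \eqref{eq:expand} gives $p_0^\vee(e'')=0$, whence $q=\alpha p$ in $E(U)\otimes\Q$. If $\alpha=0$, then $P$ has constant image under a nontrivial character of $G$, contrary to \eqref{eq:nonconst}. If $\alpha\ne0$, a nonzero multiple of $P$ lies above $\beta q$, for some $\beta$ as in Definition \ref{def:ribet}. As $\delta=0$, this multiple differs from $r_\beta$ by a constant in $\Gm$. Evaluating at a point of $\Sigma_j$ shows that the constant is a root of unity. So $P$ is a Ribet section, which we excluded.
\end{proof}

\begin{lemma}\label{lem:height}
After removing a fixed finite set from the $\Sigma_j$, the points of $\Sigma_j$ have height $O(1)$ for all large $j$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be a height on $X$ attached to the divisor $(o)$.

Suppose first that $|\delta|\le|p_0||q_1|$. Then $q_1\ne0$, since otherwise $\delta=0$ and $q_2=0$, and $\lambda_P$ would be constant. Map the classes in \eqref{eq:expand} to $J$ by subtracting multiples of $(o)$, and apply $q_1$. The second term on the right goes to $0$, and the third goes to $\pm|q_1|^2e$. By bilinearity and \eqref{eq:size},
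\[
|q_1|^2|e|\ll|q_1|\,(|\delta|+|p_0||q_2|)\ll|q_1|^2|p_0| .
\]
For $x\in\Sigma_j$ we therefore have $|p_0(x)|=|e|\ll|p_0|$. On the other hand, N\'eron's estimate for heights of degree zero, applied to pairs of elements of a basis of $H$, gives
\[
|p_0(x)|^2=|p_0|^2\bigl(h(x)+O(h(x)^{1/2})\bigr).
\]
Hence $h(x)=O(1)$.

Suppose now that $|\delta|>|p_0||q_1|$. We write $O_v(1)$ for a bound that depends only on the place of $F$ below $v$ and is zero for almost all places. Fix Weil functions $g_{b,v}\ge0$ for the points $b\in X\setminus U$.

By \eqref{eq:size}, the first term on the right of \eqref{eq:expand} is a combination of finitely many fixed adelic line bundles, with coefficients $O(|\delta|)$. Each of these, and each $\calO(b)$, agrees up to $O_v(1)$ with a multiple of a fixed metrization of $\calO(o)$ plus a canonically metrized bundle of degree zero. Canonical metrics are additive, and they are constant on the trivial bundle. It follows that $\lambda_{P,v}+\sum_b\delta_bg_{b,v}$ is constant up to $|\delta|\,O_v(1)$. So for $x_1,x_2\in\Sigma_j$, equation \eqref{eq:lambda} gives
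\[
\sum_b\delta_bg_{b,v}(x_1)=\sum_b\delta_bg_{b,v}(x_2)+|\delta|\,O_v(1).
\]
We may assume that $|\delta_{b_0}|=|\delta|$ for a fixed point $b_0$. At any point, all but one of the $g_{b,v}$ are $O_v(1)$. Hence $g_{b_0,v}(x_1)\le\max_bg_{b,v}(x_2)+O_v(1)$, and so
\[
g_{b_0,v}(x_1)-\sum_b\min\{g_{b_0,v}(x_1),g_{b,v}(x_2)\}\le O_v(1).
\]
Blow up $X^2$ at the points $(b_0,b)$, and let $Z$ be the strict transform of $\{b_0\}\times X$. The left side is a Weil function for $Z$. Thus $h_Z(x_1,x_2)\le O(1)$.

Let $M_j$ be $|p_0|^{-2}$ times the pullback of the origin of $E$ by $p_0(x_1)-p_0(x_2)$, with its canonical height. We may assume that $p_0/|p_0|$ converges. Then $M_j$ tends to a nef $\R$-divisor class $M$ with $M\cdot Z=1$. As $h_{M_j}$ vanishes on $\Sigma_j^2$, there are $\varepsilon_j\to0$ such that
\[
h_M(x_1,x_2)\le\varepsilon_j\,(h(x_1)+h(x_2))\qquad\text{on }\Sigma_j^2 .
\]
For small $\varepsilon>0$, the class $M+\varepsilon Z$ is pseudoeffective and has positive square, so it is big. Therefore $h(x_1)+h(x_2)\ll h_M+\varepsilon h_Z+O(1)$ outside a fixed curve $Y\subset X^2$. For large $j$, this bounds the height on $\Sigma_j^2\setminus Y$. Finally, for large $j$, every $x_1\in\Sigma_j$ with $\{x_1\}\times X\not\subset Y$ occurs in a pair of $\Sigma_j^2\setminus Y$.
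\end{proof}

We now finish case (E). Replace $\Sigma_j$ by a finite subset consisting of $N_j$ points of bounded height, with $N_j\to\infty$. Let $F_j\supset F$ be a number field over which $G_j$, $P_j$ and these points are defined. We normalize arithmetic intersection numbers by dividing by $[F_j:\Q]$.

Let $\ol L$ be the canonically metrized bundle of the origin of $E$, and put $\ol\ell=p^*\ol L/\deg p$. Then $\ol\ell$ has degree $1$, $\ol\ell^{\,2}=0$, and $h_{\ol\ell}$ vanishes on $\Sigma_j$. Its archimedean curvatures are forms $i\,\omega\wedge\ol\omega$ of mass $1$ with $\omega$ holomorphic. They therefore lie in compact families.

Fix finite atlases on the complex conjugates of $X/F$, and let $\varrho>0$ be small. For $x\in\Sigma_j$, define an arithmetic divisor $\ol x$ as follows. Its finite part is the closure of $x$ in the minimal regular model of $X$ over $F_j$. At each archimedean place its Green function is $\log^+(\varrho/|\zeta-\zeta(x)|)$, where $\zeta$ is a chart containing the disc of radius $\varrho$ about $x$. This function is nonnegative, and its curvature is the uniform measure on the boundary circle. We claim that
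\begin{equation}\label{eq:int}
\ol x\cdot\ol{x'}\ge0\quad(x\ne x'),\qquad \ol x^{\,2}\ge-C(\varrho),\qquad \ol x\cdot\ol\ell=O(\varrho^2).
\end{equation}
The first inequality follows from these positivity properties.

For the second, adjunction gives $\ol x^{\,2}=-h_\omega(x)+O_\varrho(1)$, where $h_\omega$ is the height attached to the relative dualizing sheaf. By semistability this height does not depend on $F_j$, so it is bounded on $\Sigma_j$.

For the third, recall that $h_{\ol\ell}(x)=0$. So $\ol x\cdot\ol\ell$ is the normalized sum of the integrals of the Green functions of $\ol x$ against the measures $c_1(\ol\ell)_v$. The archimedean integrals are $O(\varrho^2)$. At a finite place, the Green function vanishes outside the residue disc of $x$. By the N\'eron mapping property, $p$ sends this disc into a residue disc of the N\'eron model of $E$. Such a disc does not meet the skeleton of $E$, which supports the canonical measure \cite{CL}. So the finite places contribute zero, and \eqref{eq:int} is proved.

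The class $\ol\Delta=N_j^{-1}\sum_{x\in\Sigma_j}\ol x-\ol\ell$ has degree zero, and \eqref{eq:int} gives
\begin{equation}\label{eq:energy}
-\ol\Delta^{\,2}\le C(\varrho)/N_j+O(\varrho^2).
\end{equation}

Fix a nonzero smooth function $\chi\ge0$ with compact support in $U(\C)$, and fix a norm on $\Lambda$. Let $\sigma\colon F_j\to\C$ be an $F$-embedding. By Lemma \ref{lem:nonconst} and \eqref{eq:lambda}, some $\lambda_\sigma\in\Lambda$ of norm $1$ vanishes on $\sigma(\Sigma_j)$. Let $\ol\Phi$ be the zero divisor with Green function $\chi\lambda_\sigma^2$ at the place given by each such $\sigma$, and $0$ at all other places. (We may assume $F\not\subset\R$, so that distinct $\sigma$ give distinct places.)

By compactness, the functions $\chi\lambda_\sigma^2$ are bounded in the $C^2$ norm. By compactness and real analyticity, their integrals against the curvature of $\ol\ell$ are bounded below by a positive constant. They are $O(\varrho)$ on the circles around the points of $\sigma(\Sigma_j)$. These embeddings make up a fixed positive proportion of all embeddings of $F_j$. Hence
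\[
|\ol\Phi^{\,2}|=O(1),\qquad|\ol\Delta\cdot\ol\Phi|\ge c_0-O(\varrho),
\]
with $c_0>0$ independent of $j$ and $\varrho$.

By the arithmetic Hodge index theorem \cite{YZ17}, the intersection form is negative semidefinite on integrable adelic classes of degree zero. Thus $(\ol\Delta\cdot\ol\Phi)^2\le\ol\Delta^{\,2}\,\ol\Phi^{\,2}$. This contradicts \eqref{eq:energy} if we first take $\varrho$ small and then $j$ large. The proof of Theorem \ref{thm:support} is complete. \qed

\section{Bounding the multiplicity}\label{sec:mult}

\begin{lemma}\label{lem:mult}
Let $B$ be one of $B_1,\dots,B_t$, and compute divisors on its N\'eron model. For each $\gamma\in\calC$, the order $\ord_\gamma D_R$ is bounded as $R$ ranges over the nontorsion points of $B(K)$. If $\dim B=1$, the bound can be chosen independent of $\gamma$.
\end{lemma}

\begin{proof}
Consider the filtration $\Gamma_1\supset\Gamma_2\supset\cdots$ inside $B(K)$ from the proof of Lemma \ref{lem:order}. Its quotients are torsion-free and $B(K)$ has finite rank. So it has only finitely many jumps, which proves the first assertion.

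Now let $\dim B=1$. Fix a nonzero invariant differential $\omega$ on $B$ and a nonzero derivation $\partial$ of $K/\Qbar$. Let $\mathcal L=\partial^2+a_1\partial+a_0$ be the Picard--Fuchs operator of $\omega$. By Manin's theorem \cite{Man}, the map $R\mapsto\mathcal M(R)=\mathcal L\int_0^R\omega$ is a homomorphism $B(K)\to K$ whose kernel is the torsion subgroup. Its values span a finite-dimensional space of functions, so they have bounded degree.

For $\gamma$ outside a fixed finite set, $\ord_\gamma D_R$, if positive, is the order of vanishing of a branch of $\int_0^R\omega$, and $\mathcal L$ lowers orders by at most $2$. So $\ord_\gamma D_R\le2+\deg\mathcal M(R)$. The first assertion covers the remaining points.
\end{proof}

\begin{proposition}\label{prop:mult}
For $(\calG,P)$ as in Theorem \ref{thm:main} and $\gamma\in\Sigma(P)$, the multiplicity $m_\gamma$ is bounded in terms of $\calC$, $S$ and $d$.
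\end{proposition}

\begin{proof}
There is a surjection $\psi$ from $G$ onto $\Gm$, onto a nonzero constant abelian variety, or onto one of the $B_i$. Put $R=\psi(n_\gamma P)$, so that $m_\gamma\le\ord_\gamma D_R$.

In the first two cases $R$ is nonconstant, by \eqref{eq:nonconst}. So some invariant differential pulls back under $R$ to a nonzero form on $X$, with at most simple poles along $X\setminus U$ and no others. This form vanishes to order at least $m_\gamma-1$ at $\gamma$. Hence $m_\gamma\le2g-1+s$.

In the third case we apply Lemma \ref{lem:mult}. If $\dim B_i\ge2$, we also use that $\gamma$ lies in the finite set $\Sigma_0$ of Proposition \ref{prop:univ}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:PQ}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $D=\sum_{\gamma\in\Sigma(P)}m_\gamma(\gamma)$. By Theorem \ref{thm:support} and Proposition \ref{prop:mult}, its degree is at most some $c(\calC,S,d)$. By Lemma \ref{lem:order}, $D_{nP}\le D$ for all $n$. This proves (i).

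The same lemma shows that $D_{nP}\ne D_P$ exactly when $n$ is divisible by some $n_\gamma>1$. There are at most $c$ such integers $n_\gamma$. Choose a prime factor of each. The integers divisible by none of these primes have density at least $\prod_{k=2}^{c+1}(1-1/k)=1/(c+1)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PQ}]
After the base change of Section \ref{sec:setting}, Proposition \ref{prop:univ} shows that $D_{P-Q}$ is supported on $\Sigma_0$. Some homomorphism from $G$ to one of the $B_i$ sends $P-Q$ to a nontorsion point. So Lemma \ref{lem:mult} bounds the multiplicity at each point of $\Sigma_0$, independently of $\calG$, $P$ and $Q$. We take for $D$ the pushforward of the resulting divisor to the original curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:const}]
We may assume that $f$ takes a torsion value, and then, after a translation, that it takes the value $0$. The subgroup generated by the image is a quotient of the generalized Jacobian of $U$, so its dimension is at most $g+s$. It has dimension at least $2$, because $\ol{f(U)}$ is not a torsion coset. The section $f$ is dense in this subgroup. It is not a Ribet section, since the group is constant. Now apply Theorem \ref{thm:main} with $\calC=U$, $S=\emptyset$ and $2\le d\le g+s$.
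\end{proof}

\end{document}
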